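\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{Simultaneous almost-prime values of irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among sufficiently many admissible irreducible polynomials, we find $g$ that are simultaneously almost-prime with the best bounds known for a single polynomial: two prime factors in degree two, and $k+1$ in degree $k$. In particular, there are bounded gaps between the integers $n$ for which $n^2+1$ has at most two prime factors. After all but finitely many admissible shifts, the argument can be required to have at most two prime factors as well. We also give a version at prime arguments.
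\end{abstract}

\maketitle

\section{Introduction}

Call a polynomial \emph{admissible} if no prime divides all of its values, and put $r(2)=2$ and $r(k)=k+1$ for $k\ge3$. All polynomials $h$ and $h_i$ below have integer coefficients and positive leading coefficient. We prove the following approximation to Schinzel's Hypothesis H.

\begin{theorem}\label{Th:1}
There is an absolute constant $C$ with the following property. Let $g\ge1$ and $k\ge2$, and suppose that $K\ge e^{Cgk}$ or that $K=g=1$. Let $h_1,\dots,h_K$ be distinct irreducible polynomials, of degrees $2\le k_i\le k$, whose product is admissible. Then, for infinitely many $n$, at least $g$ of the inequalities
\[
\Omega(h_i(n))\le r(k_i)
\]
hold. Moreover, for all but finitely many integers $b$ such that $(n+b)h_1(n)\cdots h_K(n)$ is admissible, infinitely many of these $n$ satisfy $\Omega(n+b)\le2$.
\end{theorem}

\begin{corollary}
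Let $h$ be admissible and irreducible, of degree $k\ge2$.
\begin{enumerate}
\item[(i)] If $n_1<n_2<\cdots$ are the positive integers with $\Omega(h(n))\le r(k)$, then
\[
\liminf_{j\to\infty}\,(n_{j+m}-n_j)\ll_h e^{O(mk)}\qquad(m\ge1).
\]
\item[(ii)] For every $g$, a positive proportion of all $(c_1,\dots,c_g)\in\Z^g$ have the property that
\[
\Omega(n)\le2\quad\text{and}\quad\Omega\big(h(n+c_1)\cdots h(n+c_g)\big)\le g\,r(k)
\]
for infinitely many $n$.
\end{enumerate}
\end{corollary}

For example, there is a fixed $c\ge1$ such that $n^2+1$ and $(n+c)^2+1$ both have at most two prime factors infinitely often. The same is true of $n^2+1$ and $n+b$, for all but finitely many odd $b$.

For one polynomial at integer arguments, the bound $k+1$ was obtained by Richert in 1969~\cite{Ric}. Iwaniec lowered it to $2$ for $n^2+1$ in 1978~\cite{Iw1}, and Lemke Oliver treated the general quadratic~\cite{LO}. These are still the best bounds known, so no value of $r(k)$ in Theorem~\ref{Th:1} can be reduced without progress on a single polynomial. At prime arguments, Richert's bound was $2k+1$. Irving replaced it by $k+O(\log k)$ in 2015~\cite{Irv}, and Wu and Xi reached $4$ for quadratics~\cite{WX}.

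A product of $g$ polynomials of degree $k$ has traditionally been treated by a $g$-dimensional sieve, and the cost per factor then grows with $g$. The books~\cite{HR,DH} give $gk+O(g\log gk)$ prime factors at integer arguments. At prime arguments and for large $k$, Franze and Kao~\cite{FK} give
\[
gk+O\big(g^{3/2}k^{1/2}+g^2+g\log gk\big).
\]
Table~\ref{T:1} sets their numerical bounds beside ours. The comparison is not like for like: those bounds hold for every admissible product at primes, and ours for a positive proportion of translates at integers with at most two prime factors.

\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|r|r|r|}\hline
$g\setminus k$&2&3&4&5&6&7&8\\ \hline\hline
2&4 (11)&8 (15)&10 (18)&12 (21)&14 (23)&16 (26)&18 (29)\\ \hline
3&6 (19)&12 (25)&15 (30)&18 (35)&21 (39)&24 (43)&27 (47)\\ \hline
4&8 (27)&16 (35)&20 (43)&24 (50)&28 (56)&32 (63)&36 (68)\\ \hline
\end{tabular}
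\vspace{6pt}
\caption{Values of $g\,r(k)$, with the bounds of \cite{DH,FK} in parentheses}\label{T:1}
\end{table}

At prime arguments we can also remove all dependence on $g$ from the cost per factor.

\begin{theorem}\label{Th:2}
There are absolute constants $C,C'$ with the following property. Let $K\ge e^{Cgk}$, let $h_1,\dots,h_K$ be as in Theorem~\ref{Th:1}, and suppose that $nh_1(n)\cdots h_K(n)$ is admissible. Then, for large $x$, there are $\gg x/\log^{K+1}x$ primes $p\in(x,2x]$ for which at least $g$ of the inequalities
\[
\Omega(h_i(p))\le\min\{2k_i+1,\ k_i+\log\log k_i+C'\}
\]
hold. The implied constant depends on the polynomials.
\end{theorem}

The model for both results is the theorem of Maynard and Tao on linear forms~\cite{May}. Their weights need only a small level of distribution, and Richert's weights can spare that much. For quadratics this requires a level beyond $x$ that is uniform in arithmetic progressions, which we establish in Section~\ref{S:level}. The condition $\Omega(n+b)\le2$ comes from showing that, under the Maynard--Tao weight, one of many linear forms has at most two prime factors with probability close to $1$. Second moments against these weights were used by Banks, Freiberg and Maynard~\cite{BFM}. Matom\"aki~\cite{Mat}, following Friedlander, used the variance of a lower bound sieve to find almost-primes in almost all short intervals. Li and Pan~\cite{LP} combined the Maynard--Tao sieve with almost-prime conditions on linear forms, with a number of prime factors that grows with the cluster.

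\section{Sieve Setup}

Let $\delta\le10^{-3}$ be the absolute constant of Lemma~\ref{L:level}. We choose further absolute constants in this order: a small $\kappa$, a smaller $u$, and a large $C$. Let $K\ge e^{Cgk}$, and set
\begin{equation}\label{parameters}
\zeta=\frac{\delta}{100k},\qquad J=\left\lfloor\frac{\log K}{\log8}\right\rfloor,\qquad \eta=\frac{\kappa\zeta}{2KJ},\qquad w=x^\eta .
\end{equation}
Thus $\eta\ge K^{-4}$ and $w^K<x^{\min(u,\zeta)}$.

We work with a family of at most $2K$ distinct irreducible polynomials $h_i$ of degrees $1\le k_i\le k$. The linear ones are monic, and the product $H$ of the whole family is admissible. Throughout, $x$ is large in terms of all these data. Outside Section~\ref{S:level}, implied constants are absolute and independent of $\kappa,u,C$, unless they carry a subscript $H$, which allows dependence on everything but $x$.

Let $\rho_i(d)$ and $\rho(d)$ count the roots of $h_i$ and $H$ modulo $d$. The prime ideal theorem (see \cite[Proposition 10.1]{DH}) gives
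\begin{equation}\label{density}
\sum_{p\le t}\frac{\rho_i(p)\log p}{p}=\log t+O_H(1),\qquad
\prod_{t_1\le p<t_2}\left(1-\frac{\rho_i(p)}p\right)\sim\frac{\log t_1}{\log t_2}\quad(t_2\ge t_1\to\infty).
\end{equation}
Fix $w_0$ large in terms of $H$, and in particular larger than the prime factors of its leading coefficient and discriminant. Put $W=\prod_{p<w_0}p$ and choose $n_0$ with $(H(n_0),W)=1$. Let $\mathcal R$ be the set of $n\in(x,2x]$ with $n\equiv n_0\ (W)$ such that $H(n)$ has no prime factor below $w$ and no repeated prime factor below $x^{1-\zeta}$. Fix a smooth $\psi\ge0$, supported in $[1,2]$ and of integral $1$, and write
\[
X=\frac xW,\qquad V=\prod_{w_0\le p<w}\left(1-\frac{\rho(p)}p\right),\qquad
\av{\Xi}=\frac1{XV}\sum_{n\in\mathcal R}\psi\left(\frac nx\right)\Xi(n).
\]

Main terms will be computed in a probabilistic model. For primes $p\ge w$, let $\xi_{i,p}\in\{0,1\}$ be independent random variables with $\E\xi_{i,p}=\rho_i(p)/p$. For squarefree $d$ composed of such primes, put $\xi_{i,d}=\prod_{p\mid d}\xi_{i,p}$. A \emph{weight of level} $D\le x^2$ is a linear combination, with coefficients $O_H(1)$, of monomials $\prod_i\xi_{i,d_i}$ with $\prod_id_i\le D$. Inequalities between weights are meant for all values of the variables.

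We evaluate a weight at an integer $n$ by setting $\xi_{i,p}=1$ exactly when $p\mid h_i(n)$. Since $H(n)$ has $O_H(1)$ prime factors $p\ge w$, every weight is $O_H(1)$ on $(x,2x]$.

\section{An Auxiliary Level of Distribution}\label{S:level}

In this section $h(n)=An^2+Bn+B'$ has discriminant $\Delta\ne0$, and $q$ is divisible by every prime factor of $2A\Delta$. Implied constants may depend on $h$, on $\varepsilon$ and on the smooth cutoffs, but the exponent in $q^{O(1)}$ is absolute. We begin with a bound for Weyl sums, proved by the Poincar\'e series method of Duke, Friedlander and Iwaniec~\cite{DFI} and T\'oth~\cite{Tot}.

\begin{lemma}\label{L:Weyl}
Let $h$ be irreducible, and let $\psi_1$ be smooth and supported in $[1/4,2]$. If $(d,q)=1$, $d\mid h(\nu_0)$, and $t$ is an integer with $0<|t|\le Z$, then for any $c_0$,
\[
\sum_{\substack{c\equiv0\,(d)\\c\equiv c_0\,(q)}}\psi_1\left(\frac cZ\right)
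\sum_{\substack{\nu\bmod cq,\ c\mid h(\nu)\\ \nu\equiv\nu_0\,(dq)}}e\left(\frac{t\nu}{cq}\right)
\ll q^{O(1)}Z^\varepsilon\left(Z^{1/2}+\frac{Z^{3/4}(t,d)^{1/4}}{d^{1/2}}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $d\le2Z$. Attach to $(c,\nu)$ the binary quadratic form
\[
[a_1,a_2,a_3]=[Ac,\ h'(\nu),\ h(\nu)/c].
\]
The forms obtained are exactly the integral forms of discriminant $\Delta$ with $a_1>0$ and
\begin{equation}\label{forms}
a_1\equiv Ac_0\ (Aq),\qquad a_1\equiv0\ (d),\qquad a_2\equiv h'(\nu_0)\ (2Adq).
\end{equation}
Put $q'=2Aq$. These congruences are preserved by $\Gamma=\Gamma_0(d)\cap\Gamma(q')$. Write $G=SL_2(\R)$, $\bn(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\bn(q'\Z)$, and let $e_1,e_2$ be the standard basis of $\R^2$. The substitution $\bn(1)$ replaces $\nu$ by $\nu+c$.

There are $O(1)$ classes of forms under $SL_2(\Z)$, so we consider the class of one form $Q$ that takes positive values. As $\Delta$ is not a square, the automorphs of $Q$ act properly and cocompactly on the conic $Q=1$. Choose a smooth compactly supported $\chi$ on this conic whose translates under the automorphs sum to $1$. For $\bg\in G$, write $Q\circ\bg=[a_1,a_2,a_3]$ and define
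\[
\Upsilon(\bg)=\psi_1\left(\frac{a_1}{AZ}\right)\chi\left(\frac{\bg e_1}{\sqrt{a_1}}\right)e\left(\frac{t(a_2-B)}{2a_1q}\right),\qquad
P_\Upsilon(\bg)=\sum_{\boldsymbol\gamma\in\Gamma/\Gamma_\infty}\Upsilon(\bg\boldsymbol\gamma),
\]
with $\Upsilon(\bg)=0$ when $a_1\le0$. The class of $Q$ contributes $(2A)^{-1}\sum P_\Upsilon(\boldsymbol\sigma)$, where $\boldsymbol\sigma$ runs over the cosets in $SL_2(\Z)/\Gamma$ for which $Q\circ\boldsymbol\sigma$ satisfies \eqref{forms}. The first column of $\boldsymbol\sigma$ is a zero of $Q$ in $\mathbb P^1(\Z/d\Z)$, so there are at most $2^{\omega(d)}q'^3$ such cosets.

The function $\Upsilon$ is bounded, is supported on $|\bg e_1|\asymp\sqrt Z$, and satisfies
\[
\Upsilon(\bg\bn(y))=e(ty/q)\Upsilon(\bg).
\]
Its derivatives along left translations have the same three properties. To see that they are bounded, use the last identity to make $\bg e_2$ orthogonal to $\bg e_1$. Then $|\bg e_2|\asymp Z^{-1/2}$, so $a_1/Z$, $a_2$ and their derivatives are $O(1)$, while $|t|\le Z$. A fixed neighbourhood of the identity, multiplied on the right by $\boldsymbol\sigma\in SL_2(\Z)$, injects into $G/\Gamma$. By Sobolev's inequality on that neighbourhood, it suffices to prove
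\begin{equation}\label{L2}
\int_{G/\Gamma}|P_\Upsilon|^2\ll q^{O(1)}Z^\varepsilon\left(Z+\frac{Z^{3/2}(t,d)^{1/2}}d\right)
\end{equation}
for every $\Upsilon$ with these three properties. Here we use the Haar measure $dv\,dy$, where $\bg e_1=v$ and $\bg e_2=v^\perp/|v|^2+yv$.

Unfold the integral and sort by double cosets in $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$. The identity contributes $O(qZ)$. The other double cosets are represented by
\[
\bn(\alpha/s)\,\mathbf w_s\,\bn(\bar\alpha/s),\qquad \mathbf w_s=\begin{pmatrix}0&-1/s\\s&0\end{pmatrix},
\]
where $s\ne0$ is a multiple of $dq'$, and $\alpha\bmod sq'$ satisfies $\alpha\equiv1\ (q')$ and $\alpha\bar\alpha\equiv1\ (sq')$. They contribute
\[
\sum_s\sum_\alpha e\left(\frac{2At(\alpha+\bar\alpha)}{sq'}\right)\int_G\overline{\Upsilon(\bg)}\,\Upsilon(\bg\mathbf w_s)\,d\bg .
\]
On the support of the integrand, $|\bg e_2|\ll\sqrt Z/|s|$. The integral is therefore $O(Z/|s|)$, and it vanishes unless $|s|\ll Z$. Detecting $\alpha\equiv1\ (q')$ by additive characters and applying Weil's bound, we find that the sum over $\alpha$ is $\ll q^{O(1)}|s|^{1/2+\varepsilon}(t,s)^{1/2}$. Summation over the multiples $s$ of $d$ gives \eqref{L2}.
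\end{proof}

Now let $h$ be either irreducible or of the form $(n+b')(n+b'')$. A \emph{root class} $\mathfrak m$ is a root of $h$ to a squarefree modulus $m$ coprime to $q$. In the irreducible case put $|\mathfrak m|=m$. In the reducible case $\mathfrak m$ is given by $m'\mid n+b'$ and $m''\mid n+b''$ for a unique factorization $m=m'm''$, and we put $|\mathfrak m|=\max(m',m'')^2$.

The next lemma follows Iwaniec's dispersion argument~\cite{Iw1}. Without the progression modulo $q$, de la Bret\`eche and Drappeau~\cite{BD} obtain a larger level for $n^2-D$.

\begin{lemma}\label{L:level}
There is an absolute $\delta>0$ such that, for $q\le x^\delta$, any $a$, and any $|\alpha_{\mathfrak m}|,|\beta_{\mathfrak d}|\le1$,
\[
\sum_{\substack{|\mathfrak m|\le x^{0.998},\ |\mathfrak d|\le x^{0.097}\\(m,d)=1}}\alpha_{\mathfrak m}\beta_{\mathfrak d}
\Bigg(\sum_{\substack{n\in\mathfrak m\cap\mathfrak d\\n\equiv a\,(q)}}\psi\left(\frac nx\right)-\frac x{mdq}\Bigg)\ll x^{1-\delta}.
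\]
\end{lemma}

\begin{proof}
For each prime $p\nmid q$ at which $h$ has roots, select one of the two at random. A class $\mathfrak d$ agrees with the selection with probability $2^{-\omega(d)}$. At the cost of a factor $x^\varepsilon$, we may thus fix a selection and assume that every $\mathfrak d$ agrees with it. We also restrict to $M/2<m\le M$ and $N/2<d\le N$.

Let $\nu\bmod mdq$ be the class of $n$ in the inner sum. By Poisson summation, the bracket equals
\[
\frac1{dq}\sum_{t\ne0}e\left(\frac{t\nu}{mdq}\right)\int\psi\left(\frac{my}x\right)e\left(-\frac{ty}{dq}\right)dy .
\]
We may truncate at $|t|\le T=qMNx^{\varepsilon-1}$ and assume that $T\ge1$. Since $y\ll x/M$, it is enough to show that
\begin{equation}\label{B_target}
\mathcal B:=\sum_{\mathfrak m}\Bigg|\sum_{(d,m)=1}\ \sum_{0<|t|\le T}\beta_{d,t}\,e\left(\frac{t\nu}{mdq}\right)\Bigg|\ll q^{O(1)}MNx^{\varepsilon-0.001}
\end{equation}
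whenever $|\beta_{d,t}|\le1$.

Apply Cauchy's inequality and drop the condition that $m$ be squarefree. In the irreducible case, also majorize the range of $m$ by $\psi_1(m/M)$. Expanding the square produces, for each $d_1,d_2,t_1,t_2$, a sum
\[
\mathcal U=\sum_{(m,dq)=1}\sum_\nu e\left(\frac{t\nu}{mdq}\right),\qquad d=[d_1,d_2],\quad t=\frac{t_1d}{d_1}-\frac{t_2d}{d_2},
\]
with the ranges and cutoff just described. Here $\nu\bmod mdq$ is a root modulo $m$, is the selected root modulo $d$, and is congruent to $a$ modulo $q$.

The terms with $t=0$ contribute $O(MNTx^\varepsilon)$ in all. For the others we claim that
\begin{equation}\label{U_bound}
\mathcal U\ll q^{O(1)}x^{0.797+\varepsilon}(t_1,d_1)(t_2,d_2).
\end{equation}
We have $|t|\le2NT\le x^{0.2}\le M$. Checking one prime at a time also shows that
\begin{equation}\label{gcd}
f\cdot(t,f)\le(f,d_1)(f,d_2)(t_1,d_1)(t_2,d_2)\qquad\text{for every }f\mid d.
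\end{equation}

Suppose first that $h$ is irreducible. Put $c=md$ and $Z=Md$, and split $c$ into classes modulo $q$. M\"obius inversion replaces $(m,d)=1$ by conditions $df\mid c$ with $f\mid d$, and Hensel's lemma then determines $\nu$ modulo $df$. Lemma~\ref{L:Weyl}, with $df$ in place of $d$, gives
\[
\mathcal U\ll q^{O(1)}x^\varepsilon\left(M^{1/2}N+M^{3/4}d^{1/4}(t,d)^{1/4}\right).
\]
This and \eqref{gcd} imply \eqref{U_bound}.

In the reducible case, the selection gives a factorization $d=d'd''$. With $c'=m'd'$ and $c''=m''d''$ we have
\[
\frac{\nu}{c'c''q}\equiv\frac{(b'-b'')\overline{c'q}}{c''}+\frac{(a+b')\overline{c'c''}}q+O\left(\frac1M\right)\pmod1 .
\]
The error term contributes $O(x^{0.2+\varepsilon})$. Fix $m''$ and the class of $m'$ modulo $q$, and remove $(m',d')=1$ by M\"obius inversion. By completion and Weil's bound, the sum over $m'$ is
\[
\ll x^\varepsilon\left(c''^{1/2}(t,c'')^{1/2}+x^{0.499}(t,c'')/c''\right).
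\]
Summing over $m''\le x^{0.499}$ gives $\mathcal U\ll q^{O(1)}x^{0.7485+\varepsilon}d''^{1/2}(t,d'')^{1/2}$. Since $(d'',d_j)\le x^{0.0485}$, the claim again follows from \eqref{gcd}.

Finally, summing \eqref{U_bound} yields
\[
\frac{\mathcal B^2}{(MN)^2}\ll q^{O(1)}x^\varepsilon\left(\frac TN+\frac{T^2x^{0.797}}M\right)\ll q^{O(1)}x^\varepsilon\left(x^{-0.002}+x^{-0.011}\right),
\]
which is \eqref{B_target}.
\end{proof}

\section{Averaging over the Sifted Set}

We can now compare averages over $\mathcal R$ with expectations in the model. A weight in the variables of a single $h_i$ with $k_i\le2$ is called \emph{bilinear} if it is a sum of $O_H(\log x)$ expressions
\begin{equation}\label{bilinear}
\sum_{\substack{m\le M,\ d\le N\\(m,d)=1}}\alpha_m\beta_d\,\xi_{i,md}
\end{equation}
with $M=x^{0.499k_i}$, $N=x^{0.0485k_i}$ and $\alpha_m,\beta_d\ll_H1$. Write $\one_{\mathbb P}$ for the indicator of the primes.

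\begin{lemma}\label{L:average}
Let $\Xi$ be a product of at most eight weights in disjoint sets of variables. Suppose that each factor has expectation $O(J^4)$ and is either $\ge0$ or $\le1$. Then
\[
\av\Xi=\E\Xi+O(e^{-K/2})
\]
in either of the following cases.
\begin{enumerate}
\item[(a)] The product of the levels is at most $x^{1-2\zeta}$.
\item[(b)] Apart from factors of total level at most $x^{\delta/3}$, there is just one bilinear factor belonging to a quadratic, or there are just two belonging to different linear polynomials.
\end{enumerate}
If the family contains $h_0(n)=n$, no factor involves $h_0$, and the product of the levels is at most $x^{1/2-2\zeta}$, then
\begin{equation}\label{prime_average}
\av{\one_{\mathbb P}\Xi}=e^\gamma\eta\,\E\Xi+O(e^{-K/2}).
\end{equation}
\end{lemma}

\begin{proof}
Writing each factor $L\le1$ as $1-(1-L)$, we reduce to $\Xi\ge0$. The condition on repeated prime factors excludes $O_H(x/w+x^{1-\zeta})=o(XV)$ integers, so it may be ignored.

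By \eqref{density} and the choice of $w_0$,
\[
\prod_{t_1\le p<t_2}\left(1-\frac{\rho(p)}p\right)^{-1}\le2\left(\frac{\log t_2}{\log t_1}\right)^{2K}\qquad(t_2\ge t_1\ge w_0).
\]
The fundamental lemma \cite[Lemma 6.8]{FI} therefore supplies upper and lower bound sieve coefficients $|\sigma_f^\pm|\le1$ for the primes in $[w_0,w)$, supported on $f\le x^\zeta$, with
\[
V^\pm:=\sum_f\sigma^\pm_f\frac{\rho(f)}f=\big(1+O(e^{18K-\zeta/\eta})\big)V=\big(1+O(e^{-K})\big)V.
\]
As $\Xi\ge0$ and $\E\Xi\ll J^{32}$, it remains to show that
\begin{equation}\label{type_I}
\sum_f\sigma_f^\pm\sum_{\substack{n\equiv n_0\,(W)\\f\mid H(n)}}\psi\left(\frac nx\right)\Xi(n)=XV^\pm\,\E\Xi+o(XV).
\end{equation}

A monomial in which one prime occurs with two different indices vanishes at every integer. The total expectation of these monomials is $\ll_H\sum_{p\ge w}p^{-2}=o(1)$. Any other monomial confines $n$ to $\rho(f)\prod\rho_i(d_i)$ classes modulo $Wf\prod d_i$, and this gives the main term in \eqref{type_I}.

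In case (a), there are at most $x^{1-\zeta+o(1)}$ classes in all, each with remainder $O_H(1)$. In case (b), the choice of $f$ and of a monomial from the factors of small level gives at most $x^{\delta/2}$ classes $a\bmod q$, with $W\mid q$ and $q\le x^\delta$. To each we apply Lemma~\ref{L:level}, taking for $h$ the quadratic or the product of the two linear polynomials.

For \eqref{prime_average}, we sift $H/h_0$ in the same way, with density $(\rho(p)-1)/(p-1)$. All the classes are reduced and have modulus at most $Wx^{1/2-\zeta}$, and there are $O_H(1)^{\omega(q)}$ of them to the modulus $q$. The Bombieri--Vinogradov theorem and Cauchy's inequality thus control the remainder. Replacing $\phi(d_i)$ by $d_i$ costs $o(1)$. The factor $XV$ becomes
\[
\frac{x}{\phi(W)\log x}\,V\prod_{w_0\le p<w}\left(1-\frac1p\right)^{-1}\sim e^\gamma\eta XV,
\]
by Mertens' formula.
\end{proof}

\section{The Linear Sieve and Richert Weights}

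Let $F$ and $f$ be the functions of the linear sieve. We need only
\[
3F(3)=2e^\gamma,\qquad4f(4)=2e^\gamma\log3,\qquad F(s),f(s)=1+O(s^{-s}).
\]
In view of \eqref{density}, Iwaniec's form of this sieve (\cite{Iw2}; see also \cite[Chapter 12]{FI}) reads as follows in our notation. Fix $\varepsilon_1>0$, and let $w\le z_0\le z$ and $D=z^s\le x^2$ with $s\ge2$. There are weights $\Lambda^\pm$ of level $D$, in the variables $\xi_{i,p}$ with $z_0\le p<z$, such that
\[
\Lambda^-\le\prod_{z_0\le p<z}(1-\xi_{i,p})\le\Lambda^+
\]
and
\begin{equation}\label{linear_sieve}
\E\Lambda^+\le(F(s)+\varepsilon_1)\frac{\log z_0}{\log z},\qquad
\E\Lambda^-\ge(f(s)-\varepsilon_1)\frac{\log z_0}{\log z}.
\end{equation}
Given $M,N>1$ with $MN=D$, each may be taken to be a sum of $O_{\varepsilon_1}(1)$ expressions \eqref{bilinear} with $|\alpha_m|,|\beta_d|\le1$. We call $\Lambda^\pm$ \emph{sieves of level $D$ for $h_i$ on $[z_0,z)$}.

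Richert's weights~\cite{Ric} rest on the inequality
\begin{equation}\label{Richert}
\Omega(h_i(n))\le\sum_{\substack{p<y\\p\mid h_i(n)}}\left(1-\frac{\log p}{\log y}\right)+\frac{k_i}\beta+o(1),
\end{equation}
valid for $n\in\mathcal R$ and $y=x^\beta\le x^{1-\zeta}$. To see it, sum $1-\log p/\log y$ over all prime factors of $h_i(n)$ with multiplicity, and discard those with $p\ge y$. We use the parameters in Table~\ref{T:2}. In each row, $\tau+k_i/\beta<r+1$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}\hline
&$\theta$&$\beta$&$\tau$&$r$\\ \hline\hline
$k_i\le2$&$0.5475k_i$&$0.9\,\theta$&$0.97$&$2$\\ \hline
$k_i\ge3$&$1-1/(4k_i)$&$1-1/(3k_i)$&$3/2$&$k_i+1$\\ \hline
prime arguments&$1/2-1/(16k_i)$&$1/2-1/(12k_i)$&$3/2$&$2k_i+1$\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Parameters for the weights}\label{T:2}
\end{table}

\begin{lemma}\label{L:Richert}
Take a row of Table~\ref{T:2}, and let $\eta\le v\le1/(200k_i)$ be fixed. There is a weight $L\le1$ of level $x^\theta$, in the variables $\xi_{i,p}$ with $p\ge x^v$, such that $\E L\gg v$ and the following holds. If $n\in\mathcal R$, $L(n)>0$, and $h_i(n)$ has no prime factor below $x^v$, then $\Omega(h_i(n))\le r$ and $h_i(n)$ has no prime factor below $x^{1/10}$. For the first row, $L$ is bilinear and $|L(n)|\le e^{O(1/v)}$ on $(x,2x]$.
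\end{lemma}

\begin{proof}
Put $D=x^\theta$, $z=D^{1/4}$ and $y=x^\beta$. Let $\Lambda^-$ be a lower sieve of level $D$ on $[x^v,z)$. For $z\le p<y$, let $P=2^jz$ satisfy $P/2\le p<P$, and let $\Lambda_P^+$ be an upper sieve of level $D/P$ on $[x^v,(D/P)^{1/3})$. Note that $x^v<(D/P)^{1/3}<z$. Define
\[
L=\Lambda^--\frac1\tau\sum_{z\le p<y}\left(1-\frac{\log p}{\log y}\right)\xi_{i,p}\Lambda_P^+ .
\]
Then $L\le1$. If $n$ is as in the statement, then $h_i(n)$ has no prime factor below $z$, and the sum in \eqref{Richert} is less than $\tau$. Hence $\Omega(h_i(n))\le r$.

By \eqref{density} and \eqref{linear_sieve},
\[
\E L\ge\frac{2e^\gamma v}{\tau\theta}\big(\tau\log3-I-O(\varepsilon_1)\big),
\]
where
\[
I=\int_{\theta/4}^\beta\frac{1-t/\beta}{1-t/\theta}\,\frac{dt}t
=\log\frac{4\beta}\theta-\frac{\theta-\beta}\beta\log\frac{3\theta}{4(\theta-\beta)}.
\]
In the first row, $I=\log3.6-\frac19\log7.5<1.058$, while $\tau\log3>1.065$. In the other rows, $I\le\log4<\frac32\log3$. So $\E L\gg v$ when $\varepsilon_1$ is a small absolute constant.

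In the first row we have $\theta-\beta>0.0485k_i$. We may therefore factor every sieve with $N=x^{0.0485k_i}$ and absorb $p$ into the variable $m$, which shows that $L$ is bilinear. The bound for $|L(n)|$ holds because $h_i(n)$ has $O(1/v)$ prime factors $p\ge x^v$.
\end{proof}

\section{Maynard--Tao Weights}

The following is a discrete form of the weights in~\cite{May}. In the model their moments can be computed exactly.

\begin{lemma}\label{L:Maynard}
Let $\mathcal K$ be a set of $K$ indices. There are numbers $J^2/9\le\mathcal A_i\ll J^2$, equal for indices with the same $\rho_i$, and weights $\Phi_I$ of level $x^\zeta$ for $I\subset\mathcal K$ with $|I|\le2$, with these properties. The weight $\Phi_I$ involves only the indices in $\mathcal K\setminus I$, and
\begin{equation}\label{moments}
(1-\kappa)\prod_{i\in I}\mathcal A_i\le\E\Phi_I^2\le\prod_{i\in I}\mathcal A_i .
\end{equation}
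Moreover, $\Phi_\emptyset(n)=\Phi_I(n)$ if no $h_i(n)$ with $i\in I$ has a prime factor in $[w,w^K]$.
\end{lemma}

\begin{proof}
For squarefree $d$ composed of primes $p\ge w$, put
\[
\epsilon_{i,d}=\prod_{p\mid d}\frac{\rho_i(p)-p\,\xi_{i,p}}{p-\rho_i(p)},\qquad
a_i(d)=\prod_{p\mid d}\frac{\rho_i(p)}{p-\rho_i(p)}.
\]
For fixed $i$ the $\epsilon_{i,d}$ are orthogonal. The number $a_i(d)$ is both $\E\epsilon_{i,d}^2$ and the value of $\epsilon_{i,d}$ when all its variables vanish.

Let $R_j=w^{8^j}$. By \eqref{density}, $\sum_{d\le R_j}a_i(d)\le(1+o(1))8^j$. For $j\ge1$, the integers $d$ composed of primes below $R_j^{1/2}$ have total $a_i$-mass $(\frac12+o(1))8^j$. The mean of $\log d$ over them is
\[
\sum_{w\le p<R_j^{1/2}}\frac{\rho_i(p)\log p}p\le\frac12\log R_j,
\]
so at least half of this mass lies on $d\le R_j$. Consequently
\[
\frac{8^j}9\le G_{i,j}:=\sum_{R_{j-1}<d\le R_j}a_i(d)\le2\cdot8^j\qquad(1\le j\le J).
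\]
Put $G_{i,0}=1$. The weights $\varphi_{i,0}=1$ and $\varphi_{i,j}=G_{i,j}^{-1/2}\sum_{R_{j-1}<d\le R_j}\epsilon_{i,d}$ are orthonormal for each $i$.

Define a probability distribution by $\pi_j=8^{-j}$ for $1\le j\le J$, with the remaining mass at $j=0$. Give an entry $j\ge1$ the cost $8^j$, and the entry $0$ no cost. Let $\mathcal J$ consist of the vectors $(j_i)_{i\in\mathcal K}$ of total cost at most $2KJ/\kappa$, and set
\[
\Phi_I=\sum_{(j_i)\in\mathcal J}\ \prod_{i\in I}\sqrt{\pi_{j_i}G_{i,j_i}}\ \prod_{i\notin I}\sqrt{\pi_{j_i}}\,\varphi_{i,j_i},\qquad
\mathcal A_i=\Bigg(\sum_{j=0}^J\sqrt{\pi_jG_{i,j}}\Bigg)^2 .
\]
The level is at most $w^{2KJ/\kappa}=x^\zeta$. The bounds for $\mathcal A_i$ are immediate, and the last assertion of the lemma holds because $R_J\le w^K$. By orthonormality,
\[
\E\Phi_I^2=\sum_{(j_i)_{i\notin I}}\ \prod_{i\notin I}\pi_{j_i}\Bigg(\sum_{\substack{(j_i)_{i\in I}\\(j_i)_{i\in\mathcal K}\in\mathcal J}}\prod_{i\in I}\sqrt{\pi_{j_i}G_{i,j_i}}\Bigg)^2,
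\]
which gives the upper bound in \eqref{moments}. Each entry has mean cost $J$. So, with probability at least $1-\kappa$, the entries outside $I$ cost at most $KJ/\kappa$. The entries in $I$ cost at most $2K$, and the inner sum is then unrestricted. This gives the lower bound.
\end{proof}

\section{Estimating the Weighted Sum}

Suppose now that the family contains $K$ linear polynomials $n+b_1,\dots,n+b_K$. Let $\Psi=\Psi_\emptyset$, $\Psi_j$ and $\Psi_{ij}$ be their weights from Lemma~\ref{L:Maynard}, and let $\mathcal A$ be the common value of the $\mathcal A_j$. Let $\mathcal L$ be the set of $n$ with $\Omega(n+b_j)\le2$ for some $j$. For a nonlinear $h_\ell$, let $\mathcal G_\ell$ be the set of $n$ for which $\Omega(h_\ell(n))\le r(k_\ell)$ and $h_\ell(n)$ has no prime factor below $x^{1/10}$.

\begin{lemma}\label{L:main}
Let $\Theta$ be a weight of level $x^\zeta$ that involves neither $h_\ell$ nor the linear polynomials, with $1\le\E\Theta^2\ll J^2$. Then
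\[
\av{\Theta^2\Psi^2\,\one_{\mathcal G_\ell}\one_{\mathcal L}}\gg\eta\,\E\Theta^2 .
\]
\end{lemma}

\begin{proof}
Let $L$ be the weight of Lemma~\ref{L:Richert} for $h_\ell$, with $v=\eta$ and $r=r(k_\ell)$. Let $\Lambda^+$ be an upper sieve of level $x^{\delta/10}$ for $h_\ell$ on $[w,x^{\delta/30})$. On $\mathcal R$ we have $L\le\one_{\mathcal G_\ell}\le\Lambda^+$. Also $\E L\gg\eta$ and $\E\Lambda^+\ll\eta$.

Let $L_j$ be the weight of Lemma~\ref{L:Richert} for $n+b_j$, with $v=u$ and $r=2$. We use the same coefficients for every $j$, so that $\E L_j=\lambda\gg u$ does not depend on $j$. Let $U_j$ be the indicator that $n+b_j$ has no prime factor in $[w,x^u)$, and put
\[
Y=\sum_{j=1}^KU_jL_j,\qquad \mu=\frac{K\mathcal A\lambda\eta}u\gg\kappa\zeta J .
\]
If $n\in\mathcal R$ and $Y(n)>0$, then $n\in\mathcal L$. Hence, on $\mathcal R$,
\begin{equation}\label{minorant}
\one_{\mathcal G_\ell}\one_{\mathcal L}\ge L-\Lambda^+(1-Y/\mu)^2 .
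\end{equation}
Lemma~\ref{L:average}, in case (a) if $k_\ell\ge3$ and in case (b) if $k_\ell=2$, gives
\begin{equation}\label{first_term}
\av{\Theta^2\Psi^2L}\gg\eta\,\E\Theta^2 .
\end{equation}

We turn to the second term of \eqref{minorant}, and write $\Xi=\Theta^2\Lambda^+\ge0$. The errors from Lemma~\ref{L:average} will total at most $K^2e^{O(1/u)-K/2}\le\kappa\eta$, and we omit them below. Let $U_j^\pm$ be sieves of level $x^{\delta/10}$ for $n+b_j$ on $[w,x^u)$. With $s=\delta/(10u)$ and $\varepsilon_1=s^{-s}$, we have
\[
\E U_j^\pm=\big(1+O(s^{-s})\big)\eta/u .
\]
For $i\ne j$, Lemma~\ref{L:Maynard} gives $\Psi^2U_iU_j=\Psi_{ij}^2U_iU_j$. Furthermore,
\[
0\le U_i^+U_j^+-U_iU_j\le U_i^+(U_j^+-U_j^-)+(U_i^+-U_i^-)U_j^+ .
\]
Since $|L_iL_j|\le e^{O(1/u)}$, case (a) of Lemma~\ref{L:average} shows that
\[
\av{\Xi\Psi^2U_iL_iU_jL_j}=\av{\Xi\Psi_{ij}^2U_i^+U_j^+L_iL_j}+O\left(e^{O(1/u)}s^{-s}(\mathcal A\eta/u)^2\,\E\Xi\right).
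\]
We choose $u$ so small that $e^{O(1/u)}s^{-s}\le\kappa u^2$. In the average on the right, the factors other than $L_i,L_j$ have total level at most $x^{4\zeta+3\delta/10}\le x^{\delta/3}$, so case (b) applies. With \eqref{moments}, this gives
\[
\av{\Xi\Psi^2U_iL_iU_jL_j}=\big(1+O(\kappa)\big)(\mu/K)^2\,\E\Xi .
\]
The same argument with one index or none needs only case (a), and gives
\[
\av{\Xi\Psi^2Y}=\big(1+O(\kappa)\big)\mu\,\E\Xi,\qquad\av{\Xi\Psi^2}=\big(1+O(\kappa)\big)\E\Xi .
\]
The diagonal terms of $Y^2$ contribute
\[
\sum_j\av{\Xi\Psi^2U_jL_j^2}\le e^{O(1/u)}\sum_j\av{\Xi\Psi_j^2U_j^+}\le e^{O(1/u)}\mu\,\E\Xi\le\kappa\mu^2\,\E\Xi,
\]
because $\mu\gg\kappa C$ and $C$ is chosen last. Expanding the square, we conclude that
\[
\av{\Xi\Psi^2(1-Y/\mu)^2}\ll\kappa\eta\,\E\Theta^2 .
\]
For small $\kappa$, the lemma now follows from \eqref{minorant} and \eqref{first_term}.
\end{proof}

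\section{Proof of Theorem 1}

First let $K\ge e^{Cgk}$, and let $b_1,\dots,b_K$ be distinct integers such that $\prod h_i(n)\prod(n+b_j)$ is admissible. Let $\Phi=\Phi_\emptyset$ and $\Phi_\ell$ be the weights of Lemma~\ref{L:Maynard} for $h_1,\dots,h_K$. On $\mathcal G_\ell$ we have $\Phi=\Phi_\ell$. Lemma~\ref{L:main} with $\Theta=\Phi_\ell$, together with $\av{\Phi^2\Psi^2}\le2$, gives an absolute $c>0$ such that
\begin{equation}\label{positive}
\av{\Phi^2\Psi^2\one_{\mathcal L}\Big(\sum_{\ell=1}^K\one_{\mathcal G_\ell}-g\Big)}\ge cK\eta J^2-2g=\frac{c\kappa\delta J}{200k}-2g .
\end{equation}
This is positive for large $C$, since $J\ge Cgk/3$. By the pigeonhole principle, we have proved:
\begin{quote}
$(\ast)$\quad There are $g$ indices $\ell$ and one index $j$ such that infinitely many $n$ satisfy all $g$ inequalities $\Omega(h_\ell(n))\le r(k_\ell)$, as well as $\Omega(n+b_j)\le2$.
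\end{quote}
If there is only one polynomial $h_1$ and $g=1$, we use $K=\lceil e^{Ck}\rceil$ linear polynomials. Then $(\ast)$ is Lemma~\ref{L:main} with $\Theta=1$.

Let $P_0$ be the product of the primes up to $(k+1)K$. Suppose that the last assertion of Theorem~\ref{Th:1} fails for infinitely many admissible $b$. Choose $K$ of them in one class modulo $P_0$. The full product then has no fixed prime divisor dividing $P_0$, and it has no larger one because its degree is at most $(k+1)K$. This contradicts $(\ast)$. The first assertion follows as well, since infinitely many $b$ are admissible. \qed

\begin{proof}[Proof of the Corollary]
For (i), take $g=m+1$ and $K=\lceil e^{Cgk}\rceil$. The linear sieve provides distinct positive integers $c_1,\dots,c_K\ll_h(kK)^3$ such that no $h(c_i)$ has a prime factor $p\le kK$. The product of the $h(n+c_i)$ is admissible, and Theorem~\ref{Th:1} applies.

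For (ii), take $K=\lceil e^{Cgk}\rceil$ and choose $c_0$ with $(h(1+c_0),P_0)=1$. Pick $c_1,\dots,c_K\equiv c_0$ and $b_1,\dots,b_K\equiv0\ (P_0)$ independently and uniformly from $[1,B]$. With probability $1-o(1)$ as $B\to\infty$, the polynomials $h(n+c_i)$ and $n+b_j$ are distinct. Their product is admissible, so $(\ast)$ applies. By symmetry, $(c_1-b_1,\dots,c_g-b_1)$ has the required property with probability at least $K^{-g-1}-o(1)$. This vector takes any given value with probability $O_{g,k}(B^{-g})$. Hence $\gg_{g,k}B^g$ vectors in $[-B,B]^g$ have the property.
\end{proof}

\section{Proof of Theorem 2}

The family is now $h_0(n)=n$ together with $h_1,\dots,h_K$, and $\Phi,\Phi_\ell$ are as before. Let $\mathcal G_\ell^*$ be the set of primes $n$ for which $h_\ell(n)$ satisfies the inequality of Theorem~\ref{Th:2} and has no prime factor below $x^\zeta$. We shall show that
\begin{equation}\label{prime_target}
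\av{\Phi_\ell^2\,\one_{\mathcal G^*_\ell}}\gg\eta^2J^2 .
\end{equation}
Since $\av{\one_{\mathbb P}\Phi^2}\le2\eta$ by \eqref{prime_average}, it follows as in \eqref{positive} that
\[
\av{\Phi^2\Big(\sum_\ell\one_{\mathcal G_\ell^*}-g\one_{\mathbb P}\Big)}\ge\eta .
\]
This proves the theorem, because $\Phi\ll_H1$ and $XV\gg_Hx/\log^{K+1}x$.

When the minimum in Theorem~\ref{Th:2} is $2k_\ell+1$, the bound \eqref{prime_target} follows from \eqref{prime_average} and the third row of Table~\ref{T:2}. Taking $C'$ large, we may therefore assume that $k_\ell$ exceeds any given absolute constant. We then use Irving's device~\cite{Irv}: for large prime factors of $h_\ell(n)$, the primality of $n$ is replaced by an upper sieve. Put
\[
v=\frac1{\log k_\ell},\qquad z=x^v,\qquad y=x^{1-1/k_\ell},\qquad\tau=\log\log k_\ell+C_1,
\]
where $C_1$ is a large absolute constant. Let $\Lambda^\pm$ be sieves of level $x^{1/8}$ for $h_\ell$ on $[w,z)$, with $\varepsilon_1=1/k_\ell$, and set
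\[
L=\Lambda^--\frac1\tau\sum_{z\le p<x^{1/4}}\xi_{\ell,p}\Lambda^+ .
\]
This weight has level $x^{3/8}$. By \eqref{density} and \eqref{linear_sieve},
\begin{equation}\label{small_primes}
\tau\,\E L=\frac\eta v\left(\tau-\log\frac1{4v}+O\big(\tau k_\ell^{-1/8}\big)\right)\ge\frac{C_1\eta}v .
\end{equation}

For a prime $p=x^{1-t}$ in $[x^{1/4},y)$, let $\Lambda^+_{0,p}$ be an upper sieve for $h_0$ on $[w,x^{t/12})$, and let $\Lambda^+_{\ell,p}$ be one for $h_\ell$ on $[w,x^{\min(v,t/12)})$. Take $s=3$ for both. The weight
\[
L^*=\sum_{x^{1/4}\le p<y}\left(1-\frac{\log p}{\log y}\right)\xi_{\ell,p}\Lambda^+_{0,p}\Lambda^+_{\ell,p}\ge0
\]
has level $x^{1-1/(2k_\ell)}$. Since $1-\log p/\log y\le t$,
\begin{equation}\label{large_primes}
\E L^*\ll\int_{1/k_\ell}^{3/4}t\cdot\frac\eta t\left(\frac\eta v+\frac\eta t\right)dt\ll\frac{\eta^2}v .
\end{equation}

The function $\one_{\mathbb P}L-L^*/\tau$ is at most $1$. Suppose that it is positive at $n\in\mathcal R$. Then $n$ is prime, $h_\ell(n)$ has no prime factor below $z>x^\zeta$, and the sum in \eqref{Richert} is less than $\tau$. Thus $\Omega(h_\ell(n))\le k_\ell+\tau+2$, and $n\in\mathcal G^*_\ell$ provided $C'\ge C_1+2$. Lemma~\ref{L:average}, \eqref{small_primes} and \eqref{large_primes} now give
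\[
\av{\Phi_\ell^2\,\one_{\mathcal G_\ell^*}}\ge\frac{\eta^2}{\tau v}\big(e^\gamma C_1-O(1)\big)\E\Phi_\ell^2-O(e^{-K/2}).
\]
As $\tau v\le1$, this proves \eqref{prime_target}. \qed

\section{Concluding Remarks}

Two limitations remain. As in the theorem of Maynard and Tao, the argument does not identify the $g$ successful polynomials, so it does not improve the bounds of~\cite{FK} for a prescribed product. Nor does it give $r(k)$ at prime arguments. Lemma~\ref{L:main} detects $\Omega(n+b)\le2$ by a lower bound sieve whose pair correlations can be computed, and the parity barrier rules out such a sieve for the primes.

On the other hand, the nonlinear polynomials enter Theorem~\ref{Th:1} only through \eqref{density}, Lemma~\ref{L:average} and Lemma~\ref{L:Richert}. A better weighted sieve for one polynomial would therefore improve the theorem in the same way, provided that its remainder estimate is uniform in progressions to moduli up to a small power of $x$.

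\end{document}
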